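\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\US}{\mathbb U_S}
\newcommand{\HUS}{\mathcal H(\mathbb U_S)}
\newcommand{\T}{\mathcal T}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Homogeneous actions from generic seminorms]{Homogeneous actions on Urysohn spaces from generic seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Fima, Le Ma\^itre, Melleray and Moon: a countable group acting on a non-trivial tree, with edge stabilizers highly core-free in the adjacent vertex stabilizers, embeds densely in the isometry group of every bounded Urysohn space. The space is obtained from a generic seminorm on the group, and a hypothesis on a single edge suffices. For free products, the argument also applies to all unbounded Urysohn spaces.
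\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A countable group is \emph{highly transitive} if it acts faithfully on a countably infinite set in such a way that every bijection between finite subsets is induced by a group element. Many groups are known to have this property. They include non-abelian free groups (T.P. McDonough \cite{McD77}, see also J.D. Dixon \cite{Dix90}), acylindrically hyperbolic groups with trivial finite radical (M. Hull and D. Osin \cite{HO16}), and large families of groups acting on trees (P. Fima, S. Moon and Y. Stalder \cite{FMS15}, and the same authors with F. Le Ma\^itre \cite{FLMS22}). The notion has a metric counterpart.

\begin{definition}
An isometric action of a group $\Gamma$ on a metric space is \textbf{homogeneous} if every isometry between two finite subsets is the restriction of an element of $\Gamma$.
\end{definition}

We are concerned with the Urysohn spaces $\US$, the countable homogeneous metric spaces which are universal for a given distance set $S$ (see Section \ref{sec: prelim}). We write $\HUS$ for the class of countable groups with a faithful homogeneous action on $\US$. Up to isomorphism, these are the countable dense subgroups of $\Iso(\US)$, for the topology of pointwise convergence on the discrete set $\US$. The choice $S=\{0,1\}$ gives back high transitivity. The choice $S=\{0,1,2\}$ gives the random graph, for which examples were found by H.D. Macpherson \cite{Mac86} and by P. Fima, S. Moon and Y. Stalder \cite{FMS21}. The general bounded case was treated by P. Fima, F. Le Ma\^itre, J. Melleray and S. Moon \cite{FLMM}, under a hypothesis which comes from \cite{FMS15}.

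\begin{definition}\label{def: hcf}
A subgroup $\Sigma$ of a countable group $H$ is \textbf{highly core-free} if for each finite $F\subseteq H$ there is $\gamma\in H$ such that the elements $\sigma\gamma f$, for $(\sigma,f)\in\Sigma\times F$, are pairwise distinct and lie outside $F$.
\end{definition}

The main theorem of \cite{FLMM} says that $\Gamma\in\HUS$ for every bounded $S$, provided the countable group $\Gamma$ acts on a non-trivial tree with every edge stabilizer highly core-free in the stabilizers of both endpoints. Our purpose is to give a simpler proof. A highly core-free subgroup is proper (take $F=\{1\}$), so that theorem is contained in the following statement.

\begin{thmi}[{see Thm. \ref{thm: generic}}]\label{thmi: main}
Let a countable group $\Gamma$ act on a tree. Suppose that there are adjacent vertices $o,o'$ such that $\Gamma_o\cap\Gamma_{o'}$ is highly core-free in $\Gamma_o$ and is a proper subgroup of $\Gamma_{o'}$. Then $\Gamma\in\HUS$ for every bounded distance set $S$.
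\end{thmi}

This formulation includes the amalgams with a finite factor, which need their own argument in \cite[Thm. 4.5]{FLMM}.

\begin{cori}[{see Sec. \ref{sec: bounded}}]\label{cori: examples}
Let $\Gamma_1,\Gamma_2,H$ be countable groups. For every bounded distance set $S$, the class $\HUS$ contains:
\begin{enumerate}
\item $\Gamma_1*_\Sigma\Gamma_2$, if $\Sigma$ is highly core-free in $\Gamma_1$ and proper in $\Gamma_2$;
\item $\mathrm{HNN}(H,\Sigma,\theta)$, if one of $\Sigma$, $\theta(\Sigma)$ is highly core-free in $H$ and the other is proper;
\item the fundamental group of every closed orientable surface of genus at least $2$.
\end{enumerate}
\end{cori}

A small addition to the proof gives the next result, which is established in \cite[Sec. 7]{FLMM} for two infinite factors and the rational Urysohn space.

\begin{thmi}[{see Sec. \ref{sec: unbounded}}]\label{thmi: unbounded}
Let $\Gamma_1,\Gamma_2$ be countable groups, with $\Gamma_1$ infinite and $\Gamma_2$ non-trivial. Then $\Gamma_1*\Gamma_2\in\HUS$ for every unbounded distance set $S$.
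\end{thmi}

Let us compare the two proofs in the bounded case. The authors of \cite{FLMM} use a modified Kat\v{e}tov tower to build an action on $\US$ which is strongly free and mixing and has an equivariant extension property. They prove a back-and-forth theorem for such actions. They then split $\Gamma$ as an amalgam or an HNN extension, and in each case deform the action by a generic isometry. We need none of these steps. We put a left-invariant pseudometric on $\Gamma$ itself, and show that it can be modified so as to place a translate of one finite set at any admissible distances from another. This one operation gives the extension property of $\US$ when the translated set is a point, and homogeneity when corresponding points are placed at distance $0$. It consists in adding shortcuts labelled by an element $t\in\Gamma$, and the tree serves only to find a $t$ which creates no unwanted shortcut.

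The method combines two earlier ideas. The first is to obtain high transitivity by repeatedly adding elements $a_i\inv tb_i$ to a point stabilizer, while keeping it small. It was used by K.K. Hickin \cite{Hic92}, by V.V. Chaynikov \cite{Cha12}, and by M. Hull and D. Osin \cite[Sec. 3]{HO16}, who also derive faithfulness from smallness; see \cite[Sec. 1.5]{FLMS22} for its history. The second is to obtain a Urysohn space from an invariant metric on a group, as did P.J. Cameron and A.M. Vershik \cite{CV06}. Closest to us is the work of A. Jarnevic, D. Osin and K. Oyakawa on generic length functions, and the shortening argument in Proposition \ref{prop: realize} is of the same kind as theirs \cite[Sec. 3.1]{JOO}. Their length functions vanish only at the identity, so their actions are free, and only finitely many words have to be controlled at each step. Homogeneity leads to infinite stabilizers, hence to infinitely many words. We control these by a local finiteness condition in the tree, which we call thinness.

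Section \ref{sec: prelim} restates the problem in terms of seminorms. Section \ref{sec: thin} contains the argument in the tree and Section \ref{sec: realize} the metric argument. We deduce Theorem \ref{thmi: main} in Section \ref{sec: bounded}; its proof takes for granted only the uniqueness of $\US$ and the Baire category theorem. Section \ref{sec: unbounded} is a supplement on unbounded distance sets.

\section{Preliminaries}\label{sec: prelim}

\subsection{Distance sets and Urysohn spaces}

Let $S\subseteq[0,+\infty[$ be countable, with $0\in S\neq\{0\}$. It is a \textbf{bounded distance set} if it has a maximum $M$ and $\min(r+r',M)\in S$ for all $r,r'\in S$. It is an \textbf{unbounded distance set} if it is closed under addition. In both cases $\US$ is, up to isometry, the only nonempty countable $S$-valued metric space $(X,d)$ with the \textbf{extension property}: for every finite $A\subseteq X$ and every $S$-valued metric $\rho$ on $A\sqcup\{*\}$ which agrees with $d$ on $A$, some $x\in X$ satisfies $d(a,x)=\rho(a,*)$ for all $a\in A$.

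\begin{convention}
The group $\Gamma$ is always countable. In Sections \ref{sec: realize} and \ref{sec: bounded}, the distance set $S$ is bounded and is rescaled so that $\max S=1$.
\end{convention}

\subsection{Seminorms and couplings}

A \textbf{seminorm} is a map $\nu\colon\Gamma\to S$ such that $\nu(1)=0$, $\nu(g\inv)=\nu(g)$ and $\nu(gh)\leq\nu(g)+\nu(h)$ for all $g,h\in\Gamma$. It defines a left-invariant pseudometric $d_\nu(x,y)=\nu(x\inv y)$. Identifying points at distance $0$ gives a countable $S$-valued metric space $X_\nu$, on which $\Gamma$ acts isometrically by left translation.

\begin{definition}
A \textbf{coupling} is an $S$-valued pseudometric $\rho$ on the formal disjoint union $A_0\sqcup A_1$ of two finite subsets of $\Gamma$. It is \textbf{compatible} with a seminorm $\nu$ if it agrees with $d_\nu$ on $A_0$ and on $A_1$. We say that $\nu$ \textbf{realizes} $\rho$ if there is $t\in\Gamma$ such that
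\[
d_\nu(a,tb)=\rho(a,b)\quad\text{for all }a\in A_0,\ b\in A_1.
\]
\end{definition}

Note that there are only countably many couplings.

\begin{lemma}\label{lem: criterion}
If $\nu$ realizes every coupling compatible with it, then $X_\nu$ is isometric to $\US$ and the action $\Gamma\curvearrowright X_\nu$ is homogeneous.
\end{lemma}

\begin{proof}
We identify finite subsets of $X_\nu$ with sets of representatives in $\Gamma$. A one-point extension of $A_0$ is a compatible coupling on $A_0\sqcup\{1\}$, and the corresponding $t$ is the point required by the extension property.

Given an isometry $\varphi\colon A_1\to A_0$, let $\rho$ be the pullback of $d_\nu$ under $\mathrm{id}\sqcup\varphi\colon A_0\sqcup A_1\to A_0$. This is a compatible coupling, and the corresponding $t$ satisfies $d_\nu(\varphi(b),tb)=0$ for all $b\in A_1$. Thus $t$ extends $\varphi$.
\end{proof}

\section{Thin subsets of groups acting on trees}\label{sec: thin}

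From now until the end of Section \ref{sec: bounded}, $\Gamma$ acts on a tree $\T$, the vertices $o,o'$ are as in Theorem \ref{thmi: main}, and $\Sigma=\Gamma_o\cap\Gamma_{o'}$. We write $|v|$ for the distance from $o$ to a vertex $v$, and set $\ell(g)=|go|$. For $E\subseteq\Gamma$, let $\T_E$ be the set of vertices lying on the geodesics $[o,eo]$, $e\in E$.

\subsection{Thin sets}

\begin{definition}
A set $E\subseteq\Gamma$ is \textbf{thin} if, for every $R$, the sets $\{e\in E\colon\ell(e)\leq R\}$ and $\{v\in\T_E\colon|v|\leq R\}$ are finite.
\end{definition}

\begin{lemma}\label{lem: thin}
Finite sets, subsets of thin sets and finite unions of thin sets are thin. If $E$ is thin and $F\subseteq\Gamma$ is finite, then $FEF$ is thin.
\end{lemma}

\begin{proof}
The first assertion is clear, and it reduces the second to the case of $fEf'$ with $f,f'\in\Gamma$. For $e\in E$ we have
\[
[o,fef'o]\subseteq[o,fo]\cup f\T_E\cup fe[o,f'o].
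\]
The ball of radius $R$ about $o$ contains finitely many vertices of $f\T_E$. It can meet the segment $fe[o,f'o]$, and in particular contain $fef'o$, only if $\ell(e)\leq R+\ell(f)+\ell(f')$. This happens for finitely many $e\in E$, which gives both finiteness conditions.
\end{proof}

\subsection{Free elements over a thin set}

\begin{definition}
Let $E\subseteq\Gamma$ and $t\in\Gamma$. A \textbf{word} of degree $n\geq0$ is an expression
\[
e_0t^{\eps_1}e_1\cdots t^{\eps_n}e_n,\qquad e_k\in E,\quad\eps_k=\pm1.
\]
It is \textbf{reduced} if there is no $k$ with $0<k<n$, $e_k=1$ and $\eps_{k+1}=-\eps_k$. We let $E[t]\subseteq\Gamma$ be the set of values of reduced words. We say that $t$ is \textbf{free over} $E$ if no reduced word of positive degree has value $1$.
\end{definition}

High core-freeness is used only through the next lemma. It expresses the known fact that $\Gamma_o$ acts highly faithfully on $\Gamma_o/\Sigma$ (see \cite{FMS15,FLMS22}).

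\begin{lemma}\label{lem: hcf}
Let $P\subseteq\Gamma_o$ be finite and let $N$ be a finite set of vertices. Then some vertex $v\in\Gamma_oo'\setminus N$ is moved by every element of $P\setminus\{1\}$.
\end{lemma}

\begin{proof}
Choose a finite $F\subseteq\Gamma_o$ containing $P\cup\{1\}$ such that $N\cap\Gamma_oo'\subseteq Fo'$. Take $\gamma\in\Gamma_o$ as in Definition \ref{def: hcf} and put $v=\gamma\inv o'$. Let $f\in F$. If $v=fo'$, then $\gamma f\in\Sigma$, so $1\in\Sigma\gamma F\cap F$, which is excluded. If $fv=v$, then $\sigma=\gamma f\gamma\inv$ lies in $\Sigma$ and $\sigma\gamma=\gamma f$, which forces $f=1$.
\end{proof}

\begin{proposition}\label{prop: free}
Let $E$ be thin, with $1\in E=E\inv$. Then there is $t\in\Gamma$ such that $t$ is free over $E$ and $E[t]$ is thin.
\end{proposition}

\begin{proof}
This is a ping-pong argument, with an element $t$ of the same three-letter shape as in \cite[Sec. 4]{FLMM}. Let $P=E\cap\Gamma_o$, and let $N$ be the set of neighbors of $o$ in $\T_E$. Both sets are finite. Applying Lemma \ref{lem: hcf} twice, we find $g_1,g_{-1}\in\Gamma_o$ such that the two vertices $v_\eps=g_\eps o'$ are moved by every element of $P\setminus\{1\}$ and satisfy
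\[
v_1\notin N,\qquad v_{-1}\notin N\cup Pv_1.
\]
Pick $s\in\Gamma_{o'}\setminus\Sigma$ and put $t=g_1sg_{-1}\inv$, so that $t^\eps=g_\eps s^\eps g_{-\eps}\inv$ for $\eps=\pm1$. Since $s^\eps$ fixes $o'$ and moves $o$, the geodesic $[o,t^\eps o]$ is $(o,v_\eps,t^\eps o)$.

A reduced word $w=e_0t^{\eps_1}\cdots t^{\eps_n}e_n$ traces a path from $o$ to $wo$, in which a letter $x$ preceded by the prefix $u$ contributes the segment $u[o,xo]$. The letters in $P$ contribute no edge. We claim that this path does not backtrack. Consider the junction of two consecutive segments of positive length, and translate it to $o$. The vertices just before and just after it are as follows.
\begin{itemize}
\item For $t^\eps e$ with $e\notin P$, they are $v_{-\eps}$ and a vertex of $N$.
\item For $et^\eps$ with $e\notin P$, they are a vertex of $N$ (because $e\inv\in E$) and $v_\eps$.
\item For $t^\eps et^\delta$ with $e\in P$, they are $v_{-\eps}$ and $ev_\delta$.
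\end{itemize}
In the first two cases they differ because $v_{\pm1}\notin N$. In the third case, if $\delta=\eps$, they differ because $v_{-1}\notin Pv_1$ and $P=P\inv$. If $\delta=-\eps$, then $e\neq1$ since $w$ is reduced, so $e$ moves $v_\delta$. This proves the claim.

The path is therefore the geodesic $[o,wo]$, and
\[
\ell(w)=2n+\ell(e_0)+\dots+\ell(e_n).
\]
It follows that $t$ is free over $E$, and that for each $R$ only finitely many $w\in E[t]$ satisfy $\ell(w)\leq R$. Moreover, every vertex $v$ of $[o,wo]$ can be written $v=uy$, where $u\in E[t]$ is a prefix of $w$, $y\in\T_{E\cup\{t,t\inv\}}$ and $|v|=\ell(u)+|y|$. If $|v|\leq R$, there are finitely many choices for $u$ and for $y$. Hence $E[t]$ is thin.
\end{proof}

\section{Realization of couplings by thin seminorms}\label{sec: realize}

\begin{definition}
A seminorm $\nu$ is \textbf{thin} if it takes finitely many values and the set $B_\nu=\{g\in\Gamma\colon\nu(g)<1\}$ is thin.
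\end{definition}

For instance, the seminorm equal to $1$ on $\Gamma\setminus\{1\}$ is thin.

\begin{proposition}\label{prop: realize}
Let $\nu$ be a thin seminorm, let $\rho$ be a compatible coupling on $A_0\sqcup A_1$, and let $F\subseteq\Gamma$ be finite. Then there is a thin seminorm $\nu'$ which agrees with $\nu$ on $F$ and realizes $\rho$.
\end{proposition}

\begin{proof}
Enlarge $F$ so that it is symmetric and contains $A_0\cup A_1\cup\{1\}$. By Lemma \ref{lem: thin}, Proposition \ref{prop: free} applies to $E=FB_\nu F$. Let $t$ be the element it provides.

A \emph{decomposition} of $g\in\Gamma$ is an expression
\[
g=c_0\,(p_1\inv t^{\eps_1}q_1)\,c_1\cdots(p_n\inv t^{\eps_n}q_n)\,c_n,
\]
where $n\geq0$, $c_k\in\Gamma$, and for each $k$ either $\eps_k=1$ and $(p_k,q_k)\in A_0\times A_1$, or $\eps_k=-1$ and $(p_k,q_k)\in A_1\times A_0$. Its \emph{cost} is $\sum_k\nu(c_k)+\sum_k\rho(p_k,q_k)$. The decomposition with $n=0$ has cost $\nu(g)\leq1$. Since $\nu$ and $\rho$ take finitely many values, the costs which are at most $1$ form a finite subset of $S$. We may thus define $\nu'(g)\in S$ as the least cost of a decomposition of $g$. Decompositions can be inverted and concatenated, so $\nu'$ is a seminorm. It takes finitely many values, and $\nu'\leq\nu$.

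Suppose that $\nu'(g)<1$, and choose a decomposition of cost $\nu'(g)$ with $n$ minimal. All the $c_k$ lie in $B_\nu$. Hence, for any $x,y\in F$, the right-hand side of
\begin{equation}\label{eq: word}
xgy\inv=(xc_0p_1\inv)\,t^{\eps_1}\,(q_1c_1p_2\inv)\cdots t^{\eps_n}\,(q_nc_ny\inv)
\end{equation}
is a word with coefficients in $E$ (for $n=0$ it reads $xc_0y\inv$). We claim that it is reduced. If not, then $\eps_{k+1}=-\eps_k$ and $c_k=q_k\inv p_{k+1}$ for some $0<k<n$, so that
\[
(p_k\inv t^{\eps_k}q_k)\,c_k\,(p_{k+1}\inv t^{\eps_{k+1}}q_{k+1})=p_k\inv q_{k+1}.
\]
The points $q_k,p_{k+1}$ lie in one of the sets $A_0,A_1$, and $p_k,q_{k+1}$ lie in the other. By compatibility $\nu(c_k)=\rho(q_k,p_{k+1})$, and
\[
\nu(p_k\inv q_{k+1})=\rho(p_k,q_{k+1})\leq\rho(p_k,q_k)+\nu(c_k)+\rho(p_{k+1},q_{k+1}).
\]
Taking $c_{k-1}p_k\inv q_{k+1}c_{k+1}$ as a single factor therefore lowers $n$ by $2$ without raising the cost. This contradiction proves the claim. We apply it three times.

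\emph{The seminorm $\nu'$ is thin.} Taking $x=y=1$ in \eqref{eq: word} shows that $B_{\nu'}\subseteq E[t]$.

\emph{It agrees with $\nu$ on $F$.} Suppose that $g\in F$ and $\nu'(g)<\nu(g)$. For $x=1$ and $y=g$, the reduced word \eqref{eq: word} has value $1$. By freeness $n=0$, so the cost is $\nu(g)$, a contradiction.

\emph{It realizes $\rho$.} Let $a\in A_0$, $b\in A_1$ and $g=a\inv tb$. By construction $\nu'(g)\leq\rho(a,b)$. Suppose that the inequality is strict. For $x=a$ and $y=b$, \eqref{eq: word} is a reduced word $e_0t^{\eps_1}\cdots t^{\eps_n}e_n$ with value $t$. By freeness it is no longer reduced once $t\inv$ is appended, so $n\geq1$, $\eps_n=1$ and $e_n=1$. The reduced word $e_0t^{\eps_1}\cdots e_{n-1}$ then has value $1$, so $n=1$ and $e_0=1$. Thus $c_0=a\inv p_1$ and $c_1=q_1\inv b$, with $p_1\in A_0$ and $q_1\in A_1$. The cost is
\[
\rho(a,p_1)+\rho(p_1,q_1)+\rho(q_1,b)\geq\rho(a,b),
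\]
again a contradiction.
\end{proof}

\section{Generic actions on bounded Urysohn spaces}\label{sec: bounded}

Give $S$ the discrete topology, and let $Z$ be the closure in $S^\Gamma$ of the set of thin seminorms. It is a nonempty Polish space whose elements are seminorms. Theorem \ref{thmi: main} is thus a consequence of the following statement.

\begin{theorem}\label{thm: generic}
For all $\nu$ in a dense $G_\delta$ subset of $Z$, the space $X_\nu$ is isometric to $\US$ and the action $\Gamma\curvearrowright X_\nu$ is homogeneous and faithful.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cori: examples}]
Apply Theorem \ref{thmi: main} to an edge of the Bass--Serre tree \cite{Ser80}. The inclusions of its stabilizer in the two vertex stabilizers are isomorphic to $\Sigma\leq\Gamma_1$ and $\Sigma\leq\Gamma_2$ in case (1), and to $\Sigma\leq H$ and $\theta(\Sigma)\leq H$ in case (2). The surface group of genus $g\geq2$ is an amalgam of $\mathbb F_2=\langle a,b\rangle$ and $\mathbb F_{2g-2}$ over $\langle[a,b]\rangle$. This subgroup is highly core-free in $\mathbb F_2$ by \cite[Ex. 1.11]{FMS15}, so (3) follows from (1).
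\end{proof}

By Lemma \ref{lem: criterion} and the Baire category theorem, Theorem \ref{thm: generic} reduces to two lemmas, each providing countably many dense open sets.

\begin{lemma}\label{lem: homogeneous}
For every coupling $\rho$, the set
\[
U_\rho=\{\nu\in Z\colon\rho\text{ is not compatible with }\nu\text{, or }\nu\text{ realizes }\rho\}
\]
is open and dense in $Z$.
\end{lemma}

\begin{proof}
Compatibility depends on finitely many values of $\nu$, and so does realization by a given $t$. Hence $U_\rho$ is open. By Proposition \ref{prop: realize}, its closure contains every thin seminorm.
\end{proof}

\begin{lemma}\label{lem: faithful}
For every $g\in\Gamma\setminus\{1\}$, the set $V_g=\{\nu\in Z\colon g\text{ acts non-trivially on }X_\nu\}$ is open and dense in $Z$.
\end{lemma}

\begin{proof}
We have $\nu\in V_g$ if and only if $\nu(t\inv gt)>0$ for some $t\in\Gamma$, which is an open condition. Let $\nu$ be thin. Proposition \ref{prop: free} gives an element $t$ free over $B_\nu\cup\{g,g\inv\}$. For each $c\in B_\nu$ the word $t\inv gtc\inv$ is reduced, so $t\inv gt\neq c$. Hence $\nu(t\inv gt)=1$, and $V_g$ contains every thin seminorm.
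\end{proof}

This completes the proof of Theorem \ref{thmi: main}.

\section{The unbounded case}\label{sec: unbounded}

Let $\Gamma=\Gamma_1*\Gamma_2$ and $S$ be as in Theorem \ref{thmi: unbounded}. We must now be able to raise the bound on a seminorm, and for this we use a family of sets which is closed under products.

\begin{definition}
A set $E\subseteq\Gamma$ has \textbf{finite type} if only finitely many distinct syllables occur in the normal forms of its elements. For $M\in S\setminus\{0\}$, a seminorm $\nu$ is \textbf{$M$-thin} if it takes finitely many values, all at most $M$, and $\{\nu<M\}$ has finite type.
\end{definition}

A syllable of $xy$ is a syllable of $x$, a syllable of $y$, or a product of one of each. So a product of two sets of finite type has finite type, and Lemma \ref{lem: thin} holds for sets of finite type. The same is true of Proposition \ref{prop: free}.

\begin{lemma}\label{lem: free unbounded}
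If $E$ has finite type and $1\in E=E\inv$, then there is $t$ free over $E$ such that $E[t]$ has finite type.
\end{lemma}

\begin{proof}
Let $D$ be the finite symmetric set consisting of $1$ and the syllables of the elements of $E$. Choose $g_1\in\Gamma_1\setminus D$, $g_{-1}\in\Gamma_1\setminus(D\cup Dg_1)$ and $s\in\Gamma_2\setminus\{1\}$, and put $t=g_1sg_{-1}\inv$. A reduced word of positive degree equals
\[
(e_0g_{\eps_1})\,s^{\eps_1}\,(g_{-\eps_1}\inv e_1g_{\eps_2})\,s^{\eps_2}\cdots s^{\eps_n}\,(g_{-\eps_n}\inv e_n).
\]
A bracket with $e_k\in\Gamma_1$ is a non-trivial element of $\Gamma_1$, by the choice of $g_{\pm1}$ and because the word is reduced. In any other bracket, the normal form has a syllable from $\Gamma_1$ at each end adjacent to a letter $s^{\pm1}$, since $g_{\pm1}\notin D$. So no further cancellation occurs. The value of the word is non-trivial, and its syllables lie in the finite set $\{s,s\inv\}\cup G\inv DG$, where $G=\{1,g_1,g_{-1}\}$.
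\end{proof}

\begin{lemma}\label{lem: raise}
Let $\nu$ be $M$-thin, let $F\subseteq\Gamma$ be finite, and let $M'\in S$ with $M'\geq M$. Then some $M'$-thin seminorm agrees with $\nu$ on $F$.
\end{lemma}

\begin{proof}
The set $C=\{\nu<M\}\cup F\cup F\inv$ has finite type. Put
\[
\nu'(g)=\min\big(\{M'\}\cup\{\nu(c_1)+\dots+\nu(c_n)\colon g=c_1\cdots c_n,\ c_i\in C\}\big).
\]
This is a seminorm with finitely many values, and $\nu'\geq\nu$ with equality on $C$. In a sum smaller than $M'$, the number of nonzero terms is at most some integer $k$ depending only on $\nu$ and $M'$. Consecutive factors on which $\nu$ vanishes can be merged, since $\{\nu=0\}$ is a subgroup contained in $C$. Hence $\{\nu'<M'\}\subseteq C^{2k+1}$, which has finite type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi: unbounded}]
The proofs of Proposition \ref{prop: realize} and Lemma \ref{lem: faithful} use thin sets only through Lemma \ref{lem: thin} and Proposition \ref{prop: free}. By Lemma \ref{lem: free unbounded}, they apply to $M$-thin seminorms and the bounded distance set $S\cap[0,M]$, with the bound $M$ in place of $1$.

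Let $Z$ now be the closure in $S^\Gamma$ of the nonempty set of seminorms which are $M$-thin for some $M$. The sets $V_g$ are open and dense as before, and the sets $U_\rho$ are open. To see that $U_\rho$ is dense, let $\nu$ be $M$-thin with $\rho$ compatible, and let $F$ be a finite set containing $A_0\inv A_0\cup A_1\inv A_1$. Lemma \ref{lem: raise} allows us to assume that $M\geq\max\rho$ without changing $\nu$ on $F$, so $\rho$ remains compatible. Proposition \ref{prop: realize} then gives an element of $U_\rho$ which agrees with $\nu$ on $F$. We conclude by the Baire category theorem and Lemma \ref{lem: criterion}.
\end{proof}

\end{document}
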